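\documentclass[pra,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Miscibility of strongly interacting lattice bosons with frustrated density-induced tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Density-induced tunneling (DIT) can make the hopping amplitude of lattice bosons change sign with the local occupation. The positivity arguments normally used for Bose mixtures then fail. We prove a criterion for the miscibility-immiscibility transition that needs no assumption on these signs. Near the SU(2)-symmetric point, take the excess of the inter-component couplings over the mean intra-component couplings and add it to a one-component gas. The mixture separates if this raises the energy of that gas, and mixes if it lowers it. We establish the criterion for global Gutzwiller ground states in every dimension, allowing unequal components. We also establish it for the full quantum chain with equal components, with no mean-field approximation or occupation cutoff. For equal components the DIT-driven transition is discontinuous and lies exactly at $T_{12}=T$. The reversed condition found numerically by Bai and Bandyopadhyay follows for staggered superfluids, but it also occurs without staggering: at nonpositive chemical potential the reversal takes place exactly at $T=J$. We further show that miscibility can be re-entrant and that the proposed geometric-mean rule fails for unequal components.
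\end{abstract}

\maketitle

\section{Introduction}

Two weakly interacting condensates undergo a miscibility-immiscibility transition (MIT) when their mutual repulsion exceeds the geometric mean of their self-repulsions \cite{ho,ao}. For equivalent components in an optical lattice, density-matrix renormalization group and Monte Carlo studies find the same threshold at strong coupling \cite{zhan,lingua}. In that regime density-induced tunneling (DIT) and nearest-neighbor (NN) interactions also matter \cite{dutta}. DIT that opposes the ordinary hopping can produce a one-body staggered superfluid (OSSF), in addition to the superfluid (SF) and supersolid (SS) phases \cite{johnstone,kraus}.

Bai and Bandyopadhyay \cite{bai} studied the effect of these processes on the MIT. From Gutzwiller numerics with $T_1=T_2$, they proposed that the SF and SS phases are immiscible for $T_{12}>\sqrt{T_1T_2}$, where the $T$'s are DIT strengths. They found the opposite inequality in the OSSF phase and attributed it to the sign staggering.

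Existing rigorous results do not cover this problem. The ferromagnetism theorems for bosons with spin-independent forces \cite{eisenberg,yang} rest on positivity of the ground-state wave function, and their lattice form requires unfrustrated hopping \cite{herviou}. Opposing DIT is frustrated. At the mean-field level, uniqueness of the Gutzwiller minimizer was recently proved for one component without DIT \cite{farhat}, again by positivity methods.

Here we locate the MIT without positivity. The key result is the criterion (\ref{crit}), made precise in Theorems~\ref{mf} and \ref{chain}. The first theorem treats the Gutzwiller theory of Ref.~\cite{bai} in any dimension. The second treats the exact quantum chain. It uses the idea of attaching spins to ordered particles, familiar from the Ogata-Shiba construction \cite{ogata} and from strong-coupling spin chains \cite{basak}. We use an exact version that allows arbitrary site occupations.

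Section~\ref{model} introduces the model. Section~\ref{mit} states the theorems and applies them to DIT and NN interactions. Section~\ref{broad} locates the reversal and treats re-entrance and unequal components. Section~\ref{summary} summarizes. The theorems are proved in the appendices.

\section{Model}
\label{model}

On a hypercubic lattice with coordination number $z$, the Hamiltonian of Ref.~\cite{bai} is
\begin{align}
H={}&-J\sum_{\langle i,j\rangle,\kappa}(b^\dagger_{i\kappa}b_{j\kappa}+{\rm H.c.})-\sum_{i,\kappa}\mu_\kappa n_{i\kappa}\nonumber\\
&+\sum_{\langle i,j\rangle,\kappa,\kappa'}T_{\kappa\kappa'}\big[b^\dagger_{i\kappa}(n_{i\kappa'}+n_{j\kappa'})b_{j\kappa}+{\rm H.c.}\big]\nonumber\\
&+\frac12\sum_{i,\kappa,\kappa'}U_{\kappa\kappa'}b^\dagger_{i\kappa}b^\dagger_{i\kappa'}b_{i\kappa'}b_{i\kappa}\nonumber\\
&+\sum_{\langle i,j\rangle,\kappa,\kappa'}V_{\kappa\kappa'}n_{i\kappa}n_{j\kappa'} .
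\end{align}
Each bond is counted once, and $T_\kappa\equiv T_{\kappa\kappa}$. We collect the symmetric couplings into $g_{\kappa\kappa'}=(T_{\kappa\kappa'},U_{\kappa\kappa'},V_{\kappa\kappa'})$ and write
\begin{gather}
g_{\kappa\kappa'}=g+\delta\,\xi_{\kappa\kappa'},\qquad \mu_\kappa=\mu+\delta\,\nu_\kappa,\nonumber\\
\xi=(\xi_T,\xi_U,\xi_V)=\xi_{12}-\tfrac12(\xi_{11}+\xi_{22}),
\end{gather}
with $g=(T,U,V)$ and $\delta\ge0$.

At $\delta=0$ the model is SU(2) symmetric. A particle then crosses a bond holding $m$ other particles with amplitude
\begin{equation}
t_m=J-mT .
\end{equation}
On a bond with $s=n_i+n_j$ particles, the tunneling term has norm
\begin{equation}
|t_{s-1}|\,s\le |J|s+2|T|(n_i^2+n_j^2).\label{bond}
\end{equation}
We assume throughout that $U>4z|T|$ and $V\ge0$. For small $\delta$ the energy is then bounded below by $\sum_i(c\,n_i^2-C)$. Here and below, $c$ and $C$ are positive constants independent of the system size.

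Suppose that $t_m>0>t_{m+1}$, and take three consecutive sites with occupations $(m+1,0,m+2)$. Move one particle from each end to the middle. The two possible orders form a loop with amplitude product $t_mt_{m+1}^2t_{m+2}<0$. No rephasing of the occupation basis removes this sign, even on a chain.

\subsection{Mean-field energy}

On a periodic lattice of even side, the energy per site of a product state is the average over bonds of
\begin{equation}
\mathcal E(\psi_A,\psi_B)=\tfrac12\av{H_A+H_B}+\tfrac z2\av{H_{AB}}.
\end{equation}
Here $H_A$ and $H_B$ are the site terms and $H_{AB}$ is the bond term. A two-sublattice state attains $\min\mathcal E$. Hence a product state is a Gutzwiller ground state exactly when every bond minimizes $\mathcal E$. We allow complex amplitudes and impose no occupation cutoff.

\subsection{Characterization of miscibility}

Let $e(\mu,g)$ be the ground-state energy per site of the \emph{one-component} model. It is understood in the Gutzwiller theory or in the thermodynamic limit of the exact model, according to context. This function is concave, so
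\begin{equation}
\Gamma(\xi)=\lim_{\lambda\downarrow0}\frac{e(\mu,g+\lambda\xi)-e(\mu,g)}{\lambda}
\end{equation}
exists. Where $e$ is differentiable, which is almost everywhere,
\begin{align}
\Gamma(\xi)={}&z\,\xi_T\Rea\av{b_i^\dagger(n_i+n_j)b_j}\nonumber\\
&+\tfrac12\xi_U\av{n_i(n_i-1)}+\tfrac z2\xi_V\av{n_in_j},\label{gamma}
\end{align}
with averages taken over sites and bonds.

If all particles occupy one spinor $u$, with $p=|u_2|^2$, the mixture has the energy of a one-component gas with
\begin{align}
\mu(p)&=(1-p)\mu_1+p\mu_2,\nonumber\\
g(p)&=(1-p)g_{11}+p\,g_{22}+2p(1-p)\,\delta\,\xi.\label{trial}
\end{align}

In the Gutzwiller theory we follow Ref.~\cite{bai} and use the overlap $\Lambda=\overline{\rho_1\rho_2}/(\bar\rho_1\bar\rho_2)$, where bars denote site averages. A ground state with only one component counts as immiscible, with $\Lambda=0$.

For the exact chain we use two operators. The first is the number of contacts,
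\begin{equation}
Q=\sum_{|i-j|\le1}n_{i1}n_{j2}.
\end{equation}
The second, $W$, counts domain walls. Read the particles from left to right, taking those on a common site in random order. Then $W$ is the mean number of changes of component.

\section{MIT in the strongly interacting regime}
\label{mit}

Near the symmetric point the criterion is
\begin{equation}
\Gamma(\xi)>0:\ \text{immiscible},\qquad \Gamma(\xi)<0:\ \text{miscible}.\label{crit}
\end{equation}

\begin{theorem}[Gutzwiller theory]\label{mf}
Let $J\ne T$, and suppose that every one-component minimizer at $(\mu,g)$ has nonzero tunneling energy. Fix the $\xi_{\kappa\kappa'}$ and let the $\nu_\kappa$ range over a bounded set.

(i) If $\Gamma(\xi)>0$, then for all sufficiently small $\delta>0$ every ground state contains only one component.

(ii) Suppose that $e$ is differentiable at $(\mu,g)$ and $\Gamma(\xi)<0$. If the pure phases coexist, $e(\mu_1,g_{11})=e(\mu_2,g_{22})$, then ground states satisfy $\rho_{i1}-\rho_{i2}\to0$ and $\liminf\Lambda\ge1$ as $\delta\downarrow0$.
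\end{theorem}

The hypothesis covers the SF, SS, OSSF and staggered supersolid phases, as well as phases with complex order parameters.

\begin{theorem}[Exact chain]\label{chain}
Consider an open chain of $L$ sites with $\nu_\kappa=0$ and $\xi_{\kappa\kappa}=0$.

(i) At $\delta=0$ there is a fully polarized ground state for every particle number and all $J,T$.

(ii) Suppose that $t_m\neq0$ for all integers $m\ge0$ and that $\Gamma(\xi)>0$. There are $c,C,\delta_0>0$ such that, for all $L$ and $0<\delta<\delta_0$,
\begin{equation}
H\ \ge\ eL-C+c\,\delta\,(Q+W).\label{main}
\end{equation}

(iii) If $\Gamma(\xi)<0$, then for every $\delta>0$ at which the model is stable, ground states obey $\liminf_{L\to\infty}\av Q/L\ge c$, with $c>0$ independent of $\delta$.
\end{theorem}

By Eq.~(\ref{main}), every state of energy $eL+o(L)$ has a vanishing density of contacts and walls. Two pure domains placed side by side have this energy, so the conclusion also applies when both components are macroscopically populated. In both theorems the overlap jumps at the transition.

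\subsection{MIT with respect to DIT processes}

Let the components be equal, with $U_{12}=U$ and $V_{12}=V$. Where $\partial_Te\neq0$, the transition is exactly at $T_{12}=T$, and the immiscible side is
\begin{equation}
(T_{12}-T)\,\partial_Te>0 .\label{dit}
\end{equation}
In the Gutzwiller theory, $\partial_Te=z\Rea(\eta_A^*\phi_B+\phi_A^*\eta_B)$, with $\phi=\av b$ and $\eta=\av{nb}$. This is positive for the SF and SS sign patterns reported in Ref.~\cite{bai}, which gives $T_{12}>T$.

The reversal in a staggered phase can be derived without assuming the sign of $\eta$. The function $s\mapsto e(sJ,sT)$ is concave. It is also even, because $b_i\to-b_i$ on one sublattice reverses all tunneling terms. Therefore
\begin{equation}
J\partial_Je+T\partial_Te\le0,\qquad \partial_Je=-z\Rea\av{b_i^\dagger b_j}.
\end{equation}
For $J,T>0$, negative NN coherence thus forces $\partial_Te<0$, and the immiscible side is $T_{12}<T$. This argument applies to the exact chain too.

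The numerical thresholds of Ref.~\cite{bai} are displaced from equality. For example, $T_{12}=0.0131U$ is reported at $T=0.01U$ in the SF phase. By Theorem~\ref{mf}, such a displacement is not a property of the global Gutzwiller minimum.

\subsection{MIT with respect to NN interactions}

The coefficient of $\xi_V$ in Eq.~(\ref{gamma}) does not involve the phase of the order parameter. In the Gutzwiller theory it is $z\rho_A\rho_B/2>0$. The NN-driven transition therefore has the usual direction in all the phases covered by Theorem~\ref{mf}.

When several couplings compete, $\Gamma=0$ gives the tangent plane of the MIT. At fixed $V_{12}=V$, the critical on-site repulsion has slope
\begin{equation}
\frac{dU^{\rm c}_{12}}{dT_{12}}=-\frac{2z\Rea\av{b_i^\dagger(n_i+n_j)b_j}}{\av{n_i(n_i-1)}},
\end{equation}
in the sense that rays on the two sides of this line start in opposite phases. This accounts for the opposite trends of $U_{12}^{\rm c}$ in the SF and OSSF phases of Ref.~\cite{bai}.

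\section{Broadening the parameter regime}
\label{broad}

\subsection{Location of the reversal}

By concavity, the direction in Eq.~(\ref{dit}) reverses at most once as $T$ increases, namely at the maximum of $e$. This maximum need not coincide with the onset of staggering.

\begin{proposition}\label{rev}
Let $J>0$, $U>4zJ$ and $-zJ<\mu\le0$. In both the Gutzwiller theory and the exact chain, $e$ is strictly increasing in $T$ for $T<J$ and strictly decreasing for $T>J$. For $T$ near $J$, all one-component ground states have positive mean NN coherence.
\end{proposition}

\begin{proof}
DIT has zero expectation in hard-core states. Hence $e\le e_{\rm hc}$ for all $T$, where $e_{\rm hc}$ is the hard-core energy. It is negative because $\mu>-zJ$.

Set $T=J$. Bonds with $s=2$ have no tunneling. For $s\ge3$ the tunneling term has norm
\[
Js(s-2)\le2J[n_i(n_i-1)+n_j(n_j-1)].
\]
The remaining hops are those of a lone particle on a bond, and they leave multiply occupied sites unchanged. Emptying those sites cannot raise the sum of the lone-hopping, $V$ and $\mu$ terms. For product states, the corresponding step is to transfer the weight of $n\ge2$ to $n=0$ and take nonnegative amplitudes. The energy per site is therefore at least
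\begin{equation}
e_{\rm hc}+(U/2-2zJ)\av{n(n-1)},\label{hc}
\end{equation}
up to a boundary term. Thus $e=e_{\rm hc}$ at $T=J$.

Now let $T\neq J$. Since $\mu\le0$ and $e<0$, every minimizer has nonzero tunneling energy. Step 1 of Lemma~\ref{mfstiff} then excludes a hard-core Gutzwiller minimizer, so $e<e_{\rm hc}$. For the chain, Lemma~\ref{stiff} with $S=\{1,\dots,N-1\}$ gives $e<e_{\rm hc}$ on a dense set of $T$. Concavity gives the strict monotonicity.

Finally, Eq.~(\ref{hc}) implies $\av{n(n-1)}=O(|T-J|)$ in ground states. By Cauchy-Schwarz, the DIT energy per site is $O(|T-J|^{1/2})$. The diagonal terms are nonnegative, so
\[
-zJ\Rea\av{b_i^\dagger b_j}\le e_{\rm hc}+O(|T-J|^{1/2})<0.\qedhere
\]
\end{proof}

For $T$ slightly above $J$, an unstaggered fluid therefore obeys the reversed condition. Staggering is sufficient for the reversal but not necessary.

\subsection{Re-entrant miscibility}

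Keep the setting of Proposition~\ref{rev} and fix $T'>J$ with $U>4zT'$. For $T$ slightly below $J$, continuity gives $e((T+T')/2)<e(T)$. By Eq.~(\ref{trial}), the balanced mixture at $T_{12}=T'$ has lower energy than the separated state. As $T_{12}$ increases, the system is thus miscible, then immiscible, then miscible again. The restriction to small $\delta$ in the immiscibility statements cannot be dropped in general.

\subsection{Unequal components}

Theorem~\ref{mf} compares $T_{12}$ with the arithmetic mean of $T_1$ and $T_2$. To separate this from the geometric mean, take $T=V=0$ in the setting of Proposition~\ref{rev}. For one component,
\[
\mathcal E(\psi_A,\psi_B)=\tfrac12\sum_{X=A,B}\mathcal E(\psi_X,\psi_X)+\tfrac{zJ}2|\phi_A-\phi_B|^2 .
\]
The uniform functional has a minimizer that is unique up to $e^{i\alpha+i\theta n}$ \cite[Theorem 1(a)]{farhat}. Hence $e$ is differentiable at this point, and $\partial_Te>0$ by Proposition~\ref{rev}.

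Choose $(T_1,T_2,T_{12})=(\delta,9\delta,4\delta)$. Since $\partial_\mu e<0$, bounded $\nu_\kappa$ bring the pure phases to coexistence. Here $\xi_T=-1$, so the SF is miscible for small $\delta$, although $T_{12}>\sqrt{T_1T_2}$.

\section{Summary and discussion}
\label{summary}

Near the symmetric point, one derivative of the one-component energy decides the miscibility of a lattice Bose mixture with DIT. This proves the numerically observed rules for equal components near threshold, and shows that they survive quantum fluctuations on the frustrated chain. It also corrects their extension to unequal components and their association with staggering.

Some questions remain open. Our proofs do not give an explicit $\delta_0$, and Theorem~\ref{chain}(ii) excludes values of $J/T$ at which a hopping amplitude vanishes. For the exact model on the square lattice, Eq.~(\ref{trial}) still shows that complete separation is not optimal when $\Gamma<0$ and the components are equal. We have proved the immiscible half on that lattice only within the Gutzwiller theory.

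\appendix
\section{Proof of Theorem~\ref{mf}}

Write $\|\psi\|_*=\|(n+1)\psi\|$. Let $P_u$ project onto the site states in which all particles have spinor $u$.

\subsection{Comparison with one component}

Take SU(2)-symmetric parameters. Write $\psi_A=\sum_mf_m\chi_m$, where $f_m\ge0$ and $\chi_m$ is a unit symmetric tensor in $(\mathbb C^2)^{\otimes m}$. Let $\varphi^A_m\in\mathbb C^2$ have components $f_mf_{m+1}\langle\chi_m|b_\kappa|\chi_{m+1}\rangle$. Then
\[
|\varphi_m^A|\le r_m^A:=\sqrt{m+1}\,f_mf_{m+1}.
\]
Define the same quantities for $B$. The tunneling energy is $-z\sum_m\Rea\langle\varphi_m^A,F_m\rangle$, where
\begin{equation}
F_m=\sum_lt_{m+l}\varphi_l^B=t_m\phi_B-T\eta_B\in\mathbb C^2
\end{equation}
is affine in $m$.

We have $\mathcal E=\frac12\av h_A+E_B$, where $h$ is the mean-field Hamiltonian of site $A$ and $E_B$ depends only on $\psi_B$. Put $v_m=F_m/|F_m|$ when $F_m\ne0$. Then
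\begin{equation}
\av h_A=\langle f,\mathcal Jf\rangle+z\sum_mr_m^A|F_m|\,\|\chi_{m+1}-\chi_m\otimes v_m\|^2 .\label{defect}
\end{equation}
The Jacobi matrix $\mathcal J$ has diagonal entries $\frac U2m(m-1)+(zV\rho_B-\mu)m$ and off-diagonal entries $-z\sqrt{m+1}|F_m|$. Let $\lambda_0$ be its lowest eigenvalue.

All the $F_m$ lie in a real plane. Choose a real-linear contraction $O:\mathbb C^2\to\mathbb C$ that is isometric on this plane. For any moduli $f$, choose a one-component state with these moduli whose $\tilde\varphi_m^A$ are parallel to $OF_m$. Then
\begin{align}
\sum_mr_m^A|F_m|&=\sum_{m,l}t_{m+l}\Rea\big(\tilde\varphi_m^{A*}\,O\varphi_l^B\big)\nonumber\\
&\le\sum_lr_l^B\Big|\sum_mt_{m+l}\tilde\varphi_m^A\Big| .
\end{align}
A one-component state with the moduli of $\psi_B$ attains the last expression. The diagonal energy depends only on the moduli. Hence $\frac12\lambda_0+E_B\ge e$, that is,
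\begin{equation}
2(\mathcal E-e)\ge\av h_A-\lambda_0\ge0 .\label{excess}
\end{equation}
So the symmetric two-component minimum equals $e$. The construction also turns any minimizer into a one-component minimizer with the same moduli, and hence the same tunneling energy. Under our hypothesis this energy is nonzero.

\subsection{Rigidity of the spinor}

\begin{lemma}\label{mfstiff}
Let symmetric parameters converge to $(\mu,g)$, and let pairs $(\psi_A,\psi_B)$ converge in $\|\cdot\|_*$ to a minimizer at $(\mu,g)$. Put $\epsilon^2=\mathcal E-e$, evaluated at the running parameters. Far enough along the sequence there are unit spinors $u$ with
\[
\|(1-P_u)\psi_A\|_*+\|(1-P_u)\psi_B\|_*\le C\epsilon .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Call the link $m$ live if $r_m^A|F_m|>0$, and consider the limit pair. By Eqs.~(\ref{defect}) and (\ref{excess}), $f$ is a nonnegative ground state of $\mathcal J$. Its positivity therefore spreads across every link with $F_m\ne0$.

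A live link exists, so the affine sequence $F_m$ has at most one zero. It follows that two consecutive links are live, unless $f$ is supported on $\{0,1\}$ and $F_1=0$. This exception cannot occur on both sublattices, since $F_1=(J-T)\varphi_0^B\neq0$ when $\psi_B$ is supported on $\{0,1\}$. Exchanging the sublattices if necessary, let $m$ and $m+1$ be live.

\emph{Step 2.} Along the sequence, Eqs.~(\ref{defect}) and (\ref{excess}) give
\[
\|\chi_{m+2}-\chi_m\otimes v_m\otimes v_{m+1}\|\le C\epsilon .
\]
Since $\chi_{m+2}$ is symmetric, the antisymmetric part of $v_m\otimes v_{m+1}$ is $O(\epsilon)$. Set $u=v_m$, and let $\perp$ denote the part orthogonal to $u$. Then $F_m^\perp=0$ and $|F^\perp_{m+1}|\le C\epsilon$. Affinity gives $|F_l^\perp|\le C(l+1)\epsilon$ for all $l$.

\emph{Step 3.} Split $h=h^\parallel+h^\perp$, where $h^\perp$ contains the fields $F_l^\perp$. The operator $h^\parallel$ commutes with $P_u$, and $h^\parallel\ge\lambda_0$ by Eq.~(\ref{defect}).

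At the limit point $h=h^\parallel$. In any of its ground states, each occupied level $l\ge1$ touches a live link. On a live link, $\chi_{l+1}\propto\chi_l\otimes u$, and symmetry forces both tensors to be powers of $u$. So all ground states lie in the range of $P_u$.

The resolvent is compact and $h^\parallel\ge\frac U4n^2-C$. Hence $h^\parallel-\lambda_0\ge c(n+1)^2$ on the range of $1-P_u$. This bound persists along the sequence, since the quadratic forms converge in $\|\cdot\|_*$ after rotating $u$ to its limit.

Put $\sigma_A=\|(1-P_u)\psi_A\|_*$. Since $P_uh^\perp P_u=0$, Step 2 gives $|\av{h^\perp}|\le C\epsilon\sigma_A$. Equation (\ref{excess}) yields $2\epsilon^2\ge c\sigma_A^2-C\epsilon\sigma_A$, so $\sigma_A\le C\epsilon$.

Finally, $|\phi_A^\perp|+|\eta_A^\perp|\le C\sigma_A$. The fields acting on $B$ therefore obey the bound of Step 2, and Step 3 applies to $B$ as well.
\end{proof}

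For a constant sequence, the lemma says that every minimizer at $\delta=0$ is a one-component minimizer placed in a single spinor.

\subsection{Selection of the spinor}

Write $\mathcal E=\mathcal E_0+\delta\Delta$. Take any sequence of minimizing pairs with $\delta\downarrow0$. It suffices to prove the assertions along a subsequence, and we may assume that the $\nu_\kappa$ converge.

Stability bounds $\av{n^2}$, so a subsequence converges weakly in $\|\cdot\|_*$. All terms of $\mathcal E_0$ except $\frac U2n^2$ are subquadratic at each site and hence converge. Since $\mathcal E_0\to e$, the limit is a minimizer and the convergence is strong. The same compactness gives existence of minimizers.

Let $q(p)$ be the value of $\Delta$ when the limit pair is rotated to a spinor with $|u_2|^2=p$. Using these rotated pairs as trial states, together with $\mathcal E_0\ge e$, shows that the limiting spinor minimizes $q$. By Eq.~(\ref{trial}),
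\begin{equation}
q(p)=(1-p)q(0)+p\,q(1)+2p(1-p)\Gamma_0 .
\end{equation}
Here $\Gamma_0$ is the derivative along $\xi$ of the one-component energy of the limit pair. The variational principle gives $\Gamma_0\ge\Gamma(\xi)$.

In case (ii), differentiability gives $\Gamma_0=\Gamma(\xi)<0$, and coexistence gives $q(0)=q(1)$. Thus $p=1/2$, which proves the claim.

In case (i), $q$ is strictly concave. Its minimum is at an endpoint, say $p=0$, and $q'(0)\ge2\Gamma(\xi)>0$. Write $\mathcal E=\mathcal E^{(1)}+\delta\Delta'$, where $\mathcal E^{(1)}$ is the symmetric functional with parameters $(\mu_1,g_{11})$. Apply Lemma~\ref{mfstiff} to $\mathcal E^{(1)}$.

Every term of $\Delta'$ has the form $\langle X\Psi,X'\Psi\rangle$, with $\Psi=\psi_A\otimes\psi_B$. Each of $X,X'$ is a product of at most two annihilators, including one of component 2. For $\Psi_u=P_u\psi_A\otimes P_u\psi_B$ we have
\[
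\|X\Psi_u\|\le C|u_2|,\qquad \|X(\Psi-\Psi_u)\|\le C\epsilon,
\]
and $\Delta'(\Psi_u)=|u_2|^2[q'(0)+o(1)]$. Comparison with the pure phase 1 now gives
\begin{equation}
0\ge\epsilon^2+\delta\big(c|u_2|^2-C\epsilon|u_2|-C\epsilon^2\big).
\end{equation}
For small $\delta$ this forces $\epsilon=u_2=0$. Every bond is therefore pure. No site is in the vacuum state, so all bonds carry the same component. \qed

\section{Proof of Theorem~\ref{chain}}

Let $H_1$ be the one-component Hamiltonian and $E_L$ its ground-state energy. Joining two chains across an empty site gives $E_{L+L'+1}\le E_L+E_{L'}$. By Fekete's lemma,
\begin{equation}
\mathcal K:=H_1-e(L+1)\ge0 .\label{fekete}
\end{equation}
The same holds for nearby parameters. Also $e\le0$ everywhere, so $\Gamma(\xi)>0$ implies $e<0$. All estimates below are made at fixed particle number $N$, with constants independent of $N$ and $L$.

\subsection{Exact spin-charge representation}

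Label an occupation configuration by ordered positions $x_1\le\dots\le x_N$, with gaps $y_k=x_{k+1}-x_k$. Each site carries a symmetric spin tensor. A two-component state is thus a function $\Psi(x)\in(\mathbb C^2)^{\otimes N}$ satisfying
\begin{equation}
s_k\Psi(x)=0\quad\text{whenever }y_k=0,\label{constraint}
\end{equation}
where $s_k$ is the singlet projector of spins $k$ and $k+1$. Let $w_k$ project onto unequal values of these two spins. Then $\av W=\sum_k\av{w_k}$.

\begin{lemma}\label{rep}
There are real symmetric one-component operators $G_k$, with $\sum_kG_k$ equal to the derivative of $H_1$ along $\xi$, such that
\begin{equation}
\av H=\Big\langle\Psi,\Big(H_1\otimes1+\delta\sum_{k=1}^{N-1}G_k\otimes w_k\Big)\Psi\Big\rangle .\label{sc}
\end{equation}
\end{lemma}

\begin{proof}
Consider a hop $x\to x'$ from site $j$ to site $j+1$, with initial occupations $a$ and $b$. The moving particle $k$ is the last on site $j$ before the hop and the first on site $j+1$ after it. Therefore
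\begin{align*}
b_{j\kappa}\Psi(x)&=\sqrt a\,\langle\kappa|_k\Psi(x),\\
b_{j+1,\kappa}\Psi(x')&=\sqrt{b+1}\,\langle\kappa|_k\Psi(x').
\end{align*}
The remaining tensor factors have the same order in both expressions. Summing their inner products over $\kappa$ gives $\sqrt{a(b+1)}\langle\Psi(x'),\Psi(x)\rangle$. This proves Eq.~(\ref{sc}) at $\delta=0$.

Both vectors are symmetric in the spectators on each site. So the number of spectators unlike particle $k$ may be replaced by $(a-1)w_{k-1}+b\,w_k$. Assign the matrix element $\xi_T(a-1)\sqrt{a(b+1)}$ to $G_{k-1}$ and $\xi_Tb\sqrt{a(b+1)}$ to $G_k$.

By the same symmetry, $n_{j1}n_{j2}$ may be replaced by $n_j/2$ times the sum of the $n_j-1$ operators $w_k$ internal to site $j$. The number of unlike pairs across a bond becomes $n_jn_{j+1}w_k$, with $k$ the last particle on site $j$. The diagonal part of $G_k$ is therefore
\[
\tfrac12\xi_Un_{x_k}1[y_k=0]+\xi_Vn_{x_k}n_{x_k+1}1[y_k=1].
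\]
These contributions sum to the derivative of $H_1$.
\end{proof}

Part (i) follows at once. At $\delta=0$, Eq.~(\ref{sc}) is bounded below by the lowest eigenvalue of $H_1$, and a polarized state attains it. No property of the signs of the $t_m$ has been used.

For part (iii), write $H=H_0+\delta H'$. The trial state (\ref{trial}) with $p=1/2$ has energy at most $L[e+\delta\Gamma(\xi)/2]+o(L)$. Since $H_0\ge e(L+1)$, ground states satisfy $\av{H'}\le L\Gamma(\xi)/2+o(L)$. Every term of $H'$ is a multiple of $(b_{i1}b_{j2})^\dagger b_{i'1}b_{j'2}$ with $|i-j|,|i'-j'|\le1$. Hence $|\av{H'}|\le C\av Q$, which proves (iii).

\subsection{Cutting the chain at marked particles}

For a set $S$ of labels, let $d_i$ be the distance from site $i$ to the nearest $x_k$ with $k\in S$. It depends on the configuration.

\begin{lemma}\label{cut}
Let $e<0$. For every $S$ and each fixed $r$,
\begin{align}
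\sum_{d_i\le r}n_i^2&\le C_r(\mathcal K+|S|),\label{occ}\\
\sum_{k\in S,\,k<N}y_k&\le C(\mathcal K+|S|).\label{gap}
\end{align}
If $\Gamma(\xi)>0$, there are also $\lambda,\gamma>0$ such that, for every union $\mathcal B$ of $m$ intervals in $\{1,\dots,N-1\}$,
\begin{equation}
\mathcal K+\lambda\sum_{k\in\mathcal B}G_k\ge\gamma|\mathcal B|-Cm .\label{block}
\end{equation}
\end{lemma}

\begin{proof}
For $r\ge0$, call a site outer if $d_i>r$. Let $H^{\rm out}$ consist of the terms of $H_1$ that involve only outer sites. It moves no marked particle, and acts as an open-chain Hamiltonian on each outer interval $I$. Since $\sum_I(|I|+1)\le L+1$, Eq.~(\ref{fekete}) gives $H^{\rm out}\ge e(L+1)$.

Any other hop $x\to x'$ lies on a bond touching a non-outer site, both in $x$ and in $x'$. We bound it using
\[
2\sqrt{a(b+1)}\,|\phi(x)\phi(x')|\le a|\phi(x)|^2+(b+1)|\phi(x')|^2 .
\]
With Eq.~(\ref{bond}) and $U>8|T|$, this gives
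\[
\mathcal K\ge c\sum_{d_i\le r}n_i^2-C\sum_{d_i=r+1}n_i^2-C(2r+1)|S| .
\]
Average over $r$ with weights $(1-\omega)\omega^r$. For $\omega<1$ close to 1, the result is $\mathcal K\ge\frac c2\sum_i\omega^{d_i}n_i^2-C|S|$. This proves Eq.~(\ref{occ}).

For Eq.~(\ref{gap}), mark both $k$ and $k+1$ for each $k\in S$. The outer interval between them is empty and has zero energy. The bound on $H^{\rm out}$ then improves by at least $|e|\sum_{k\in S}(y_k-2r-1)$, and we average as before.

For Eq.~(\ref{block}), choose $\lambda$ small and then $\gamma$ small, so that $e(\mu+\gamma,g+\lambda\xi)\ge e(\mu,g)$. Mark $k$ and $l+1$ for each maximal interval $[k,l]$ of $\mathcal B$. Repeat the argument for $H_1+\sum_{k\in\mathcal B}(\lambda G_k-\gamma)$. On each outer interval this is a homogeneous Hamiltonian with parameters $(\mu,g)$ or $(\mu+\gamma,g+\lambda\xi)$. Both are bounded below by $e(|I|+1)$. For small $\lambda$, the extra non-outer terms only change the constants above.
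\end{proof}

\subsection{Spin stiffness}

The next lemma is a quantitative unique-continuation statement. It takes the place of strict positivity of the ground state.

\begin{lemma}\label{stiff}
Let $e<0$ and $t_m\ne0$ for all $m\ge0$. If a normalized one-component state $\phi$ vanishes whenever $y_k=0$ for some $k\in S$, then $\av{\mathcal K}\ge c|S|-C$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of chains and states with $|S|\to\infty$ and $\av{\mathcal K}=o(|S|)$. We may remove $N-1$ from $S$. Call a family $O_k\ge0$ \emph{null} if $\sum_{k\in S}\av{O_k}=o(|S|)$. We prove by induction that $Z_k=1[y_k<a]$ is null for every $a\ge1$. This contradicts Eq.~(\ref{gap}). The case $a=1$ is the hypothesis.

Assume the claim for $a$, and fix $M$. Let $Y_k$ project onto configurations with $n_i\le M$ for $|i-x_k|\le a+1$. Define
\[
A_k=Y_kZ_kH_1(1-Z_k).
\]
Since $A_k^\dagger=A_k^\dagger Y_kZ_k$, we have
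\begin{equation}
A_k^\dagger A_k=[A_k^\dagger,H_1]-[A_k^\dagger,H_1]Z_k .\label{comm}
\end{equation}
We first show that $A_k^\dagger A_k$ is null. Constants may depend on $a$ and $M$ in this step.

Split $A_k$ according to the final position $j$ of particle $k$. Each piece is bounded, acts in the window $|i-j|\le a+1$, and conserves the particle number there. It depends on the exterior only through the number of particles to the left. It therefore commutes with terms of $H_1$ that do not touch the window, and with pieces having disjoint windows.

A term of $H_1$ that touches the window involves at most one unrestricted occupation $n_i$, and has matrix elements at most $C(1+n_i^{3/2})$. So the absolute row and column sums of $[A_k^\dagger,H_1]$ are bounded by
\[
\beta_k=C\,1[n_{x_k}\le M+2]\sum_{|i-x_k|\le r}(1+n_i^{3/2})
\]
for some fixed $r$. Only boundedly many labels contribute near any site, so Eq.~(\ref{occ}) gives $\sum_{k\in S}\av{\beta_k^{4/3}}=O(|S|)$. By H\"older's inequality, $\beta_kZ_k$ is null. The Schur test gives
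\[
|\av{[A_k^\dagger,H_1]Z_k}|\le\av{\beta_k}^{1/2}\av{\beta_kZ_k}^{1/2}.
\]
The last term of Eq.~(\ref{comm}) thus contributes $o(|S|)$.

For the other term, put $X=\sum_{k\in S}(A_k^\dagger-A_k)$ and
\[
E(\theta)=\langle e^{\theta X}\phi,\mathcal Ke^{\theta X}\phi\rangle\ge0 .
\]
By the same locality, $[H_1,X]$ and $[[H_1,X],X]$ have absolute row sums at most $C\sum_{d_i\le r}(1+n_i^2)$, for a possibly larger fixed $r$. Equation (\ref{occ}) gives $|E'|+|E''|\le C(E+|S|)$. By Gronwall's inequality, $|E''|\le C|S|$ for $|\theta|\le1$. Hence
\[
0\le E(0)+\theta E'(0)+C|S|\theta^2 ,
\]
and $E(0)=o(|S|)$ forces $E'(0)=o(|S|)$. Since $E'(0)=-2\Rea\sum_{k\in S}\av{[A_k^\dagger,H_1]}$, the family $A_k^\dagger A_k$ is null.

Now take a configuration $x$ with $y_k=a$ and $y_{k+1}=b$. Move particle $k$ one site to the right to obtain $x'$. If $b\ge1$, move particle $k+1$ to the right as well to obtain $x''$. When $Y_k(x')=1$,
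\begin{equation}
(A_k\phi)(x')=\alpha\,\phi(x)+\alpha'\phi(x''),\label{uc}
\end{equation}
with $|\alpha|\ge\min_m|t_m|>0$ and $|\alpha'|\le C_M$. The second term is absent for $b=0$. Otherwise $x''$ has gaps $y_k=a$ and $y_{k+1}=b-1$.

By Eq.~(\ref{occ}), the configurations excluded by $Y_k(x')=1$ have weight $O(|S|/M)$ after summation over $k$, with a constant independent of $M$. Since $M$ is arbitrary, Eq.~(\ref{uc}) shows by induction on $b$ that $1[y_k=a,\,y_{k+1}=b]$ is null for every $b$. By Eq.~(\ref{gap}), the values $b>b_0$ have summed weight $O(|S|/b_0)$. Hence $1[y_k=a]$ is null, which completes the induction on $a$.
\end{proof}

\subsection{Energy of domain walls}

Let $\Psi$ be normalized and satisfy Eq.~(\ref{constraint}). Put $K=1+\av{\mathcal K\otimes1}$ and $D=\av W$.

The $s_k$ with even $k$ commute with each other and with $\mathcal K\otimes1$. Decompose $\Psi$ into their joint eigenspaces, and let $S$ be the set of labels with eigenvalue 1. By Eq.~(\ref{constraint}), each component satisfies the hypothesis of Lemma~\ref{stiff}. The same is true for odd $k$. Therefore $\sum_k\av{s_k}\le CK$.

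Let $R_l$ be the diagonal operator of absolute row sums of $G_l$, so that
\[
|\langle\Phi,G_l\Phi'\rangle|\le\|R_l^{1/2}\Phi\|\,\|R_l^{1/2}\Phi'\| .
\]
The construction of $G_l$ gives $\sum_{l\in S}R_l\le C\sum_{d_i\le1}n_i^2$ when $S\cup(S+1)$ is marked. Apply Eq.~(\ref{occ}) in the joint eigenspaces of the $w_k$, and then in those of the even or odd $s_k$. For any offset $j$,
\begin{equation}
\sum_k\av{R_{k+j}w_k}\le C(K+D),\qquad \sum_k\av{R_{k+j}s_k}\le CK.\label{weighted}
\end{equation}

Fix a length $\ell$. If $|k-l|\le2\ell$, then $w_l=\pi^\dagger w_k\pi$ for a spin permutation $\pi$ built from boundedly many nearby transpositions $1-2s_j$. Since $\pi$ commutes with $G_l$,
\begin{multline*}
|\av{G_l(w_l-w_k)}|\le\|R_l^{1/2}(\pi-1)\Psi\|\\
\times\big(\|R_l^{1/2}w_l\Psi\|+\|R_l^{1/2}w_k\Psi\|\big).
\end{multline*}
Telescoping bounds the first factor by $2\sum_j\|R_l^{1/2}s_j\Psi\|$, where the sum runs over these transpositions.

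Suppose that $N>\ell$. Partition $\{1,\dots,N-1\}$ into consecutive blocks with lengths between $\ell$ and $2\ell$. Let $\bar w_l$ be the mean of the $w_k$ over the block containing $l$. Cauchy-Schwarz and Eq.~(\ref{weighted}) give
\begin{equation}
\Big|\sum_l\av{G_l(w_l-\bar w_l)}\Big|\le C_\ell\sqrt{K(K+D)} .\label{avg}
\end{equation}

For a fixed spin sequence, apply Eq.~(\ref{block}) to the union of the blocks on which $\bar w_l>t$, and integrate over $0<t<1$. Choosing $\ell\ge2C/\gamma$, with the constants of Eq.~(\ref{block}), we obtain
\[
\mathcal K+\lambda\sum_lG_l\bar w_l\ge\frac\gamma2\sum_lw_l .
\]
Together with Eq.~(\ref{avg}), this yields
\begin{equation}
\sum_l\av{G_lw_l}\ge cD-CK .
\end{equation}
For $N\le\ell$ the same bound follows from Eq.~(\ref{weighted}), since then $D\le\ell K$.

Lemma~\ref{rep} now gives
\[
\av H-e(L+1)+1\ge(1-C\delta)K+c\,\delta D .
\]
For small $\delta$, the right side is at least $c\,\delta(K+D)$. Finally, $Q$ is represented by Lemma~\ref{rep} with $\xi=(0,1,1)$, so Eq.~(\ref{weighted}) gives $\av Q\le C(K+D)$. This proves Eq.~(\ref{main}). \qed

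\begin{thebibliography}{99}
\bibitem{ho} T.-L. Ho and V. B. Shenoy, Phys. Rev. Lett. \textbf{77}, 3276 (1996).
\bibitem{ao} P. Ao and S. T. Chui, Phys. Rev. A \textbf{58}, 4836 (1998).
\bibitem{zhan} F. Zhan and I. P. McCulloch, arXiv:1403.4650.
\bibitem{lingua} F. Lingua \emph{et al.}, arXiv:1507.08877.
\bibitem{dutta} O. Dutta \emph{et al.}, Rep. Prog. Phys. \textbf{78}, 066001 (2015).
\bibitem{johnstone} D. Johnstone, N. Westerberg, C. W. Duncan, and P. \"Ohberg, arXiv:1905.00027.
\bibitem{kraus} R. Kraus, K. Biedro\'n, J. Zakrzewski, and G. Morigi, arXiv:2002.02142.
\bibitem{bai} R. Bai and S. Bandyopadhyay, arXiv:2403.14601.
\bibitem{eisenberg} E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. \textbf{89}, 220403 (2002).
\bibitem{yang} K. Yang and Y.-Q. Li, arXiv:cond-mat/0209529.
\bibitem{herviou} L. Herviou, arXiv:2610.14183.
\bibitem{farhat} S. Farhat, M. Lemm, D. P\'erice, and S. Petrat, arXiv:2612.31448.
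\bibitem{ogata} M. Ogata and H. Shiba, Phys. Rev. B \textbf{41}, 2326 (1990).
\bibitem{basak} S. Basak, X.-W. Guan, and H. Pu, arXiv:2609.36555.
\end{thebibliography}

\end{document}
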